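\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sfe}{{\mathbb S}^{n-1}}

\begin{document}

\title[Minkowski's theorem for homogeneous measures]{Minkowski's theorem for homogeneous measures: necessary and sufficient conditions on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40; Secondary: 52A10, 52A20}

\begin{abstract}
Livshyts extended Minkowski's existence and uniqueness theorem to surface area measures weighted by an even $r$-homogeneous density, under a concavity hypothesis. We ask for exactly which continuous densities this extension is true. In the plane we give the answer for every $r>0$: it is true if and only if the density satisfies one explicit inequality, which comes from parallelograms. In every dimension we give the answer for $r\geq 2$: the concavity hypothesis is necessary, with the sole exception of quadratic forms. For densities vanishing on a hyperplane, concavity is necessary as soon as $r\geq 1$. For $r<1$ it is not, and for such densities of two variables its exact replacement is superharmonicity for the fractional Laplacian of order $1+r$. As an application, we settle the planar Shephard problem for homogeneous measures.
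\end{abstract}
\maketitle

\section{Introduction}

We work in $\R^n$, $n\geq 2$, with scalar product $\langle\cdot,\cdot\rangle$ and unit sphere $\sfe$. Euclidean length and volume are both written $|\cdot|$. A convex body is a compact convex set with interior points, and it is symmetric if $K=-K$. We write $h_K$ for its support function and $\nu_K$ for its Gauss map.

Let $r>0$. We call $g:\R^n\to[0,\infty)$ an \emph{admissible density of degree $r$} if it is continuous, even, not identically zero, and $g(tx)=t^rg(x)$ for $t>0$. Throughout, $\mu$ is the measure with such a density $g$, and
$$q=n+r,\qquad \Omega=\{g>0\},\qquad Z=\{g=0\}.$$

\begin{definition}\label{def}
The surface area measure of $K$ with respect to $\mu$ is given on Borel sets $A\subset\sfe$ by
$$\sigma_{\mu,K}(A)=\int_{\nu_K^{-1}(A)}g\,dH_{n-1}.$$
We say that \textbf{Minkowski's theorem holds for $\mu$} if every finite even measure on $\sfe$ which is not concentrated on a great subsphere equals $\sigma_{\mu,K}$ for some symmetric convex body $K$, and if $\sigma_{\mu,K}=\sigma_{\mu,L}$ implies $\mu(K\Delta L)=0$ for all symmetric convex bodies $K$ and $L$.
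\end{definition}

Livshyts \cite{Liv} proved existence (for data supported inside the support of $g$) and uniqueness under a concavity hypothesis. For admissible densities her hypothesis reads:
\begin{equation}\tag{C}\label{C}
\Omega=C\cup(-C)\text{ for an open convex cone $C$, and $g^{1/r}$ is concave on $C$.}
\end{equation}
Such a density always vanishes on a hyperplane. Kryvonos and Langharst \cite{KL} showed that existence requires no concavity; see Langharst, Liu, Tang \cite{LLT} for later developments. The difficulty therefore lies in uniqueness, which is tied to the inequality
\begin{equation}\tag{BM}\label{BM}
\mu(K+L)^{\frac1q}\geq\mu(K)^{\frac1q}+\mu(L)^{\frac1q}\quad\text{for all symmetric convex bodies }K,L.
\end{equation}

By a theorem of Borell \cite{Bor}, this inequality for all Borel sets forces concavity of $g^{1/r}$ on its support. For symmetric convex bodies it does not, as the much studied density $|x|^r$ shows. For this density (\ref{BM}) was proved by Hadwiger \cite{Had} for $r=2$, and by Sadovsky and Zhang \cite{SZ} for $-n<r<0$. Li, Wan and Zhang \cite{LWZ} disproved it for $r>2$. The range $0<r<2$ was settled by Tao \cite{Tao} in the plane, and very recently in all dimensions in \cite{Avg}, as a case of an inequality for averaged directional moments.

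These results concern particular families of densities. Here we give conditions which are both necessary and sufficient. For $c,d\in\R^n$ put
$$I(c,d)=\int_0^1g\big((1-s)c+sd\big)\,ds.$$
Our first theorem solves the planar problem for all admissible densities.

\begin{theorem}\label{plane}
Let $g$ be an admissible density of any degree $r>0$ on $\R^2$. The following are equivalent.
\begin{enumerate}
\item Minkowski's theorem holds for $\mu$.
\item The inequality (\ref{BM}) holds.
\item For all linearly independent $c,d$,
\begin{equation}\tag{P}\label{P}
2(r+1)\,I(c,d)\,I(-c,d)\leq\big(g(c)+g(d)\big)\big(I(c,d)+I(-c,d)\big).
\end{equation}
\end{enumerate}
\end{theorem}

Condition (\ref{P}) is the infinitesimal form of (\ref{BM}) at the parallelogram with vertices $\pm c,\pm d$. So for every density it is enough to test parallelograms, and the equality cases need no further hypothesis.

In arbitrary dimension we obtain the following classification.

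\begin{theorem}\label{space}
Let $g$ be an admissible density of degree $r$ on $\R^n$. Assume one of the following:
\begin{enumerate}
\item[(a)] $r\geq2$;
\item[(b)] $r>1$ and $Z$ is not a linear subspace;
\item[(c)] $r\geq1$ and $Z$ contains a hyperplane through the origin.
\end{enumerate}
Then Minkowski's theorem holds for $\mu$ if and only if (\ref{BM}) holds, and this happens if and only if $g$ satisfies (\ref{C}) or $g$ is a non-negative quadratic form.
\end{theorem}

Thus for $r>2$ the hypothesis of \cite{Liv} cannot be weakened at all. In particular, uniqueness then fails for \emph{every} density which is positive away from the origin. For $r=2$, Hadwiger's example is essentially the only additional one. The new part of Theorem \ref{space} is the necessity; the sufficiency rests on the results used in \cite{Liv} and on \cite{Had}.

Below the degree $1$ concavity gives way to a weaker, nonlocal condition. For $0<r<1$ and a function $\gamma$ on $\R$ let
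$$D\gamma(\xi)=\int_0^\infty\frac{\gamma(\xi+t)+\gamma(\xi-t)-2\gamma(\xi)}{t^{2+r}}\,dt.$$
This is a negative multiple of $(-\Delta)^{\frac{1+r}2}\gamma$. For continuous $\gamma$ we understand $D\gamma(\xi)\leq0$ in the viscosity sense. That is, if $\zeta$ is $C^2$, $\zeta(\xi)=\gamma(\xi)$ and $\zeta\leq\gamma$ on $[\xi-\delta,\xi+\delta]$, then the function $\tilde\gamma$ equal to $\zeta$ on this interval and to $\gamma$ elsewhere satisfies $D\tilde\gamma(\xi)\leq0$.

\begin{theorem}\label{frac}
Let $0<r<1$, let $\gamma\not\equiv0$ be a continuous, non-negative, compactly supported function on $\R$, and let $g(x)=|x_2|^r\gamma(x_1/x_2)$ on $\R^n$. Then Minkowski's theorem holds for $\mu$ if and only if $\{\gamma>0\}$ is an interval and $D\gamma\leq0$ on this interval.
\end{theorem}

Here are two easily checked sufficient conditions.

\begin{corollary}\label{examples}
Minkowski's theorem holds for $\mu$ in each of the following cases.
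\begin{enumerate}
\item The admissible density $g$ depends on two coordinates only, and
$$g(x+y)+g(x-y)\leq2g(x)+2g(y)\quad\text{for all }x,y.$$
An example is $(|x_1|^p+|x_2|^p)^{r/p}$ with $1<p<\infty$ and $r\leq\min(p,\frac p{p-1})$.
\item The density $g$ has the form in Theorem \ref{frac}, and $\{\gamma>0\}$ is an interval on which $\gamma^{\frac2{1+r}}$ is concave.
\end{enumerate}
\end{corollary}

In part (2), condition (\ref{C}) would require concavity of the higher power $\gamma^{1/r}$. Hence the thresholds $2$ in (a) and $1$ in (c) are sharp in every dimension. We do not obtain a complete classification for $n\geq3$ and $r<2$; see Remark \ref{open}.

Section 2 collects known facts. In Section 3 we reduce Minkowski's theorem to (\ref{BM}) and its equality cases. Theorem \ref{space} is proved in Section 4, and Theorem \ref{frac} in Section 5. Section 6 contains the proof of Theorem \ref{plane}. Its main observation is that the second variation of $\mu$, written in suitable variables, is linear in $\|\cdot\|_K^{-r}$. Section 7 treats projections. Two technical lemmas are proved in the Appendix.

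\section{Preliminaries}

From now on a \emph{body} is a symmetric convex body. See Schneider \cite{Sch} for the classical theory, including the Brunn-Minkowski inequality with its equality case and Minkowski's first inequality.

\subsection{Brunn-Minkowski theory.}
We use two weighted inequalities. The first is due to Borell \cite{Bor} and Brascamp, Lieb \cite{BL}. Its equality case was deduced from Dubuc \cite{Dub} by E. Milman and Rotem \cite[Corollary 2.17]{MR}.

\begin{theorem}\label{BBL}
Let $g$ satisfy (\ref{C}), and let $A,B\subset\overline C$ be compact convex sets with interior points. Then $\mu(A+B)^{1/q}\geq\mu(A)^{1/q}+\mu(B)^{1/q}$, and equality implies that $A$ and $B$ are homothetic.
\end{theorem}

\begin{theorem}[Hadwiger \cite{Had}; see {\cite[Theorem 1.5]{LWZ}}]\label{Had}
For $g(x)=|x|^2$ the inequality (\ref{BM}) holds, with equality only for dilates.
\end{theorem}

By homogeneity, (\ref{BM}) is equivalent to
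\begin{equation}\label{quasi}
\mu((1-t)K+tL)\geq\min\{\mu(K),\mu(L)\},\qquad0\leq t\leq1,
\end{equation}
and it suffices to check (\ref{quasi}) when $\mu(K)=\mu(L)=1$.

\subsection{The surface area measure.}
Let $K$ be a body and $f\in C(\sfe)$. Let $K[t]$ be the set of $x$ such that $\langle x,v\rangle\leq h_K(v)+tf(v)$ for all $v\in\sfe$. Then
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}\mu(K[t])=\int_{\sfe}f\,d\sigma_{\mu,K},\qquad q\mu(K)=\int_{\sfe}h_K\,d\sigma_{\mu,K};
\end{equation}
see \cite[Section 2]{KL}. Behind this is the following fact \cite[Lemma 4.3]{HLYZ}. The logarithm of the radial function of $K[t]$ has uniformly bounded difference quotients at $t=0$, and in the direction of almost every $x\in\partial K$ its derivative is $(f/h_K)(\nu_K(x))$. Note also that $\sigma_{\mu,tK}=t^{q-1}\sigma_{\mu,K}$.

\subsection{Planar bodies.}\label{planar}
Let $e_\theta=(\cos\theta,\sin\theta)$ and $x\wedge y=\det(x,y)$. We regard even functions on the circle as functions on $\T=\R/\pi\mathbb Z$. For a body $K\subset\R^2$ let $F(\theta)=\|e_\theta\|_K$ and $x(\theta)=e_\theta/F(\theta)\in\partial K$. Then $S=F''+F$ is a non-negative measure, and
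\begin{equation}\label{zonoid}
F(\theta)=\frac12\int_\T|e_\theta\wedge e_s|\,dS(s).
\end{equation}
The body $K$ is a parallelogram exactly when $S$ is supported on two points of $\T$. We introduce two measures on $\T$:
$$d\tau=g(e_\theta)F^{-r-2}\,d\theta,\qquad d\kappa=F\,dS.$$
Let $\nu(\theta)$ be the angle of the outer normal at $x(\theta)$, and let $\theta(\nu)$ be the inverse monotone function. The image of $\tau$ under $\nu(\cdot)$ is $h_K\,d\sigma_{\mu,K}$. The measure $\kappa$ is the image of $h_K^{-2}d\nu$ under $\theta(\cdot)$, since both are twice the cone area measure of the polar body.

\section{Uniqueness and the Brunn-Minkowski inequality}

\subsection{Reduction to the equality cases.}
The arguments of this subsection are of a standard type; compare \cite{BLYZ}, \cite{Liv}, \cite{KL}. We include them because $g$ may vanish on an open set.

\begin{lemma}\label{max}
Let $\varphi$ be a finite even measure on $\sfe$ which either is not concentrated on a great subsphere, or equals $\sigma_{\mu,K}$ for a body $K$. Then $\mu(L)^{1/q}/\int h_L\,d\varphi$ attains its maximum over bodies $L$. For each maximizer, $\sigma_{\mu,L}$ is a positive multiple of $\varphi$.
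\end{lemma}
\begin{proof}
Let $E$ be the span of the support of $\varphi$, and let $\Pi$ be the orthogonal projection onto $E$. If $\int h_L\,d\varphi\leq1$, then $\int|\langle x,v\rangle|\,d\varphi(v)\leq1$ for $x\in L$. So the sets $\Pi L$ are uniformly bounded.

Suppose that $E\neq\R^n$, so that $\varphi=\sigma_{\mu,K}$. The points of $\partial K$ which project to the relative interior of $\Pi K$ have no normal in $E$. Hence $g$ vanishes on this relatively open part of $\partial K$, which contains $\partial K\cap E^\perp$. It follows that $|x|/|\Pi x|$ is bounded on $\Omega$.

In both cases we may therefore intersect all competitors with a fixed ball without changing their measure. Blaschke's selection theorem gives a maximizer $L$, which is a body since $\mu(L)>0$. For even continuous $f$ the ratio $\mu(L[t])^{1/q}/\int(h_L+tf)\,d\varphi$ is maximal at $t=0$, and (\ref{var}) gives the last claim.
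\end{proof}

After a dilation, Lemma \ref{max} yields the existence part of Definition \ref{def} for every admissible density.

For bodies $K_0,K_1$ write $K_t=(1-t)K_0+tK_1$. Call the pair \emph{flat} if $\mu(K_0)=\mu(K_{1/2})=\mu(K_1)$, and \emph{trivial} if $\mu(K_0\Delta K_1)=0$.

\begin{proposition}\label{equiv}
\begin{enumerate}
\item If $\sigma_{\mu,K}=\sigma_{\mu,L}$ always implies $\mu(K)=\mu(L)$, then (\ref{BM}) holds.
\item Assume (\ref{BM}). Then $\sigma_{\mu,K_0}=\sigma_{\mu,K_1}$ if and only if the pair is flat. In this case $\sigma_{\mu,K_t}$ does not depend on $t\in[0,1]$.
\end{enumerate}
Consequently, Minkowski's theorem holds for $\mu$ if and only if (\ref{BM}) holds and every flat pair is trivial.
\end{proposition}
\begin{proof}
First, (\ref{BM}) is equivalent to
\begin{equation}\label{first}
\int h_L\,d\sigma_{\mu,K}\geq q\,\mu(K)^{1-\frac1q}\mu(L)^{\frac1q}\quad\text{for all bodies }K,L.
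\end{equation}
In one direction, differentiate $\mu(K+tL)^{1/q}$ at $t=0$. In the other, add the inequalities (\ref{first}) for the pairs $(K+L,K)$ and $(K+L,L)$. Note that (\ref{first}) says that $K$ is a maximizer in Lemma \ref{max} for $\varphi=\sigma_{\mu,K}$.

(1) Let $\varphi=\sigma_{\mu,K}$ and take a maximizer $L$ with $\sigma_{\mu,L}=\varphi$. Then $\mu(K)=\mu(L)$, and $\int h_K\,d\varphi=\int h_L\,d\varphi$ by (\ref{var}). So $K$ is a maximizer too.

(2) Let $\sigma_{\mu,K_0}=\sigma_{\mu,K_1}$. Applying (\ref{first}) to $(K_0,K_1)$ and $(K_1,K_0)$ gives $\mu(K_0)=\mu(K_1)$. Applying it to $(K_0,K_{1/2})$ gives $\mu(K_{1/2})\leq\mu(K_0)$. So the pair is flat.

Conversely, for a flat pair $\mu(K_t)$ is constant, by concavity of $\mu(K_t)^{1/q}$. Let $\varphi=\sigma_{\mu,K_{1/2}}$. By (\ref{first}), the affine function $\int h_{K_t}d\varphi$ is minimal at $t=\frac12$, so it is constantly $q\mu(K_t)$. Hence each $K_t$ is a maximizer, and $\sigma_{\mu,K_t}$ is a multiple of $\varphi$. The factor is $1$ by (\ref{var}).
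\end{proof}

In particular, the validity of Minkowski's theorem is invariant under linear changes of coordinates.

\subsection{Changing the dimension.}
Thin cylinders were used for $|x|^r$ in \cite{LWZ}, in the same way as in the next lemma.

\begin{lemma}\label{down}
Assume (\ref{BM}) for $g$. Then (\ref{BM}), with the appropriate exponent, holds for every non-zero restriction of $g$ to a subspace. If $c$ is an interior point of $Z$, it also holds for $\bar g(x)=\int_\R g(x+tc)\,dt$, which is an admissible density of degree $r+1$ on $c^\perp$.
\end{lemma}
\begin{proof}
For a subspace $E$, apply (\ref{quasi}) to the products of two bodies in $E$ with the ball of radius $\epsilon$ in $E^\perp$. Divide by the volume of this ball and let $\epsilon\to0$. For the second claim, $g(x+tc)=0$ when $|t|/|x|$ is large, so $\bar g$ is admissible. Apply (\ref{quasi}) to products with a long segment $[-Tc,Tc]$.
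\end{proof}

\begin{lemma}\label{up}
Let $2\leq m<n$ and $g(x,x')=g_0(x)$ for $x\in\R^m$, $x'\in\R^{n-m}$. If Minkowski's theorem holds for the density $g_0$, then it holds for $g$.
\end{lemma}
The proof is given in the Appendix.

\begin{lemma}\label{known}
If $g$ satisfies (\ref{C}) or is a quadratic form, then Minkowski's theorem holds for $\mu$.
\end{lemma}
\begin{proof}
Under (\ref{C}) we follow \cite{Liv}. Since $\mu(K)=2\mu(K\cap\overline C)$, Theorem \ref{BBL} gives (\ref{BM}), and for a flat pair it gives $K_0\cap\overline C=a(K_1\cap\overline C)+b$ with $a>0$. Both intersections contain the origin, so $b$ lies in the subspace $E=\overline C\cap(-\overline C)$. Then $K_0\cap E=a(K_1\cap E)+b$, and symmetry gives $b=0$. Comparing measures, $a=1$.

A form of rank one satisfies (\ref{C}). For a form of higher rank use Theorem \ref{Had}, a linear change of coordinates and Lemma \ref{up}.
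\end{proof}

\subsection{Polygons.}
Let $n=2$, and let $K$ be a symmetric polygon with $2m$ edges, numbered cyclically. We identify opposite edges, so that indices are taken modulo $m$. Let $h_j$ be the support number of the $j$-th edge, and let $\sigma_j$ be the integral of $g$ over it. Let $v_j$ be the vertex between the edges $j$ and $j+1$, with exterior angle $\alpha_j$. Then the $j$-th edge has $\tau$-measure $\tau_j=h_j\sigma_j$, and $\kappa$ consists of atoms $\kappa_j=\sin\alpha_j/(h_jh_{j+1})$ in the directions of the $v_j$.

\begin{lemma}\label{polygons}
For $n=2$, (\ref{BM}) holds if and only if for every symmetric polygon
\begin{equation}\label{poincare}
(r+1)\sum_j\tau_jz_j^2\leq\sum_j\frac{g(v_j)}{\kappa_j}(z_{j+1}-z_j)^2\quad\text{whenever }\sum_j\tau_jz_j=0.
\end{equation}
For the parallelogram with vertices $\pm c,\pm d$, (\ref{poincare}) is equivalent to (\ref{P}). In every dimension, (\ref{BM}) implies (\ref{P}) for all linearly independent $c,d$.
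\end{lemma}
\begin{proof}
Treat the $2m$ support numbers as independent variables. Then $\partial\mu/\partial h_j=\sigma_j$, and $\sigma_j$ is $h_j^{r+1}$ times a $C^1$ function of $h_{j\pm1}/h_j$. We have $\partial\sigma_j/\partial h_{j+1}=g(v_j)/\sin\alpha_j$, and Euler's identity determines $\partial\sigma_j/\partial h_j$. So for the symmetric polygons with support numbers $h_j(1+tz_j)$ we get, at $t=0$,
$$\frac{q\mu}2=\sum\tau_j,\qquad\frac{\mu'}2=\sum\tau_jz_j,\qquad\frac{\mu''}2=(r+1)\sum\tau_jz_j^2-\sum\frac{g(v_j)}{\kappa_j}(z_{j+1}-z_j)^2.$$
Therefore $(\mu^{1/q})''\leq0$ is (\ref{poincare}) for $z$ minus its $\tau$-mean. Any two bodies can be approximated by polygons with the same normals, and this proves the first claim.

For the parallelogram put $A=|c\wedge d|$. Then $\tau_1=A\,I(c,d)$, $\tau_2=A\,I(-c,d)$ and $\kappa_1=\kappa_2=2/A$. Inequality (\ref{poincare}) becomes
\begin{equation}\label{P2}
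(r+1)\kappa_1\frac{\tau_1\tau_2}{\tau_1+\tau_2}\leq g(c)+g(d),
\end{equation}
which is (\ref{P}). The last claim follows from Lemma \ref{down}.
\end{proof}

\section{Necessity of concavity}

\subsection{Thin parallelograms.}
In this subsection $g$ is an admissible density on $\R^n$ which satisfies (\ref{P}) for all linearly independent $c,d$, and $N=g^{1/r}$. We shall let $c$ tend to zero. Thin parallelograms were used by Tao \cite{Tao} to disprove $L_p$ inequalities, $p<1$, for $|x|^r$.

\begin{lemma}\label{segments}
If $a,b\in\Omega$ are linearly independent, then $[a,b]\subset\Omega$ or $[a,-b]\subset\Omega$. In particular, if $g(c)=0$, then $\{t:g(x+tc)>0\}$ is an interval for every $x$.
\end{lemma}
\begin{proof}
Suppose that $g$ vanishes at $c\in[a,b]$ and at $d\in[a,-b]$. The segment $[c,d]$ contains a non-zero multiple of $a$, and $[-c,d]$ contains a non-zero multiple of $b$. So the left side of (\ref{P}) is positive and the right side is zero, a contradiction. For the last claim, the segment from $x+t_1c$ to $-(x+t_2c)$ meets $\R c$.
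\end{proof}

\begin{lemma}\label{thin}
Let $c,d$ be linearly independent, $g(d)>0$, and $\gamma(\xi)=g(d+\xi c)$.
\begin{enumerate}
\item Let $r\geq1$, and let a $C^2$ function $\psi$ touch $\gamma^{1/r}$ from below at $0$. If $r>2$ or $g(c)=0$, then $\psi''(0)\leq0$. If $r=2$, then $\psi(0)\psi''(0)\leq g(c)$.
\item If $r<1$ and $g(c)=0$, then $D\gamma(0)\leq0$ in the viscosity sense.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a random variable with density $(r+1)(1+t)^{-r-2}$ on $(0,\infty)$. Then $\mathbb ET=\frac1r$, and $\mathbb ET^2=\frac2{r(r-1)}$ if $r>1$. By homogeneity, $(r+1)I(\pm\epsilon c,d)=\mathbb E\gamma(\pm\epsilon T)$. Condition (\ref{P}) says that the harmonic mean of these two numbers is at most $\gamma(0)+\epsilon^rg(c)$.

Let a $C^2$ function $\zeta$ touch $\gamma$ from below at $0$, on $[-\delta,\delta]$, and write $\zeta_i=\zeta^{(i)}(0)$. In part (1) we take $\zeta=\psi^r$. Let $\tilde\gamma=\zeta$ on $[-\delta,\delta]$. Elsewhere let $\tilde\gamma=0$ if $r\geq1$, and $\tilde\gamma=\gamma$ if $r<1$. Then
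$$\gamma(\xi)\geq\tilde\gamma(\xi)=\zeta_0+\zeta_1\xi+R(\xi),$$
where $R(\xi)=O(\min\{\xi^2,|\xi|\})$, and $R(\xi)=\frac12\zeta_2\xi^2+o(\xi^2)$ at $0$. In particular $\mathbb ER(\pm\epsilon T)=o(\epsilon)$. The harmonic mean is monotone, and for the numbers $a\pm b$ it equals $a-b^2/a$. Hence
\begin{equation}\label{expand}
A(\epsilon)\leq\frac{\zeta_1^2}{r^2\zeta_0}\,\epsilon^2+\epsilon^rg(c)+o(\epsilon^2),
\end{equation}
where
$$A(\epsilon)=\frac{\mathbb ER(\epsilon T)+\mathbb ER(-\epsilon T)}2=\frac{r+1}2\,\epsilon^{r+1}\int_0^\infty\frac{R(t)+R(-t)}{(t+\epsilon)^{r+2}}\,dt.$$
As $\epsilon\to0$,
$$A(\epsilon)=\begin{cases}\big(\frac{\zeta_2}{r(r-1)}+o(1)\big)\epsilon^2,&r>1,\\[2pt]
(\zeta_2+o(1))\,\epsilon^2\log\frac1\epsilon,&r=1,\\[2pt]
\big(\frac{r+1}2D\tilde\gamma(0)+o(1)\big)\epsilon^{r+1},&r<1.\end{cases}$$
For $r\leq1$ the claims now follow from (\ref{expand}). For $r>1$ they follow from (\ref{expand}) and the identity
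$$\frac{\zeta_2}{r(r-1)}-\frac{\zeta_1^2}{r^2\zeta_0}=\frac{\psi(0)^{r-1}\psi''(0)}{r-1}.\qedhere$$
\end{proof}

Recall that a continuous function on an interval is concave if it cannot be touched from below by a $C^2$ function with positive second derivative.

\begin{proposition}\label{concave}
If $r>2$, or if $r\geq1$ and $g$ vanishes on a hyperplane $H$ through the origin, then $g$ satisfies (\ref{C}).
\end{proposition}
\begin{proof}
We claim that $N$ is concave on every segment $[a,b]\subset\Omega$. We may assume that $a,b$ are linearly independent. For $r>2$ the claim is Lemma \ref{thin}. In the other case the plane spanned by $a,b$ meets $H$ in a line $\R c$, and the segment lies strictly on one side of this line. By Lemma \ref{thin}, $N$ is concave on the sections parallel to $c$ of the cone spanned by $a,b$. Being $1$-homogeneous, it is concave on this cone.

Now let $[x,y]$ and $[y,z]$ lie in $\Omega$. The set of $w\in[y,z]$ with $[x,w]\subset\Omega$ is open and non-empty. It is also closed, because on such segments $N\geq\min\{N(x),\min_{[y,z]}N\}>0$. So $[x,z]\subset\Omega$. Hence every component $C$ of $\Omega$ is an open convex cone on which $N$ is concave. By Lemma \ref{segments}, the only components are $C$ and $-C$.
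\end{proof}

\begin{proposition}\label{ellipse}
If $n=2$, $r=2$ and $Z=\{0\}$, then $g$ is a quadratic form.
\end{proposition}
\begin{proof}
Let $B=\{N\leq1\}$, let $B^\circ$ be its polar, and put $H(\theta)=h_B(e_{\theta+\pi/2})$. So $H$ is the support function of a rotated copy $B'$ of the convex hull of $B$. Apply Lemma \ref{thin} with $d=e_\theta$ and $c=e_{\theta+\pi/2}+\lambda e_\theta$. The second derivative along $c$ of the $1$-homogeneous extension of a function $\psi$ of the angle is $\psi''+\psi$, and $\min_\lambda N(c)=1/H(\theta)$. So if $\psi$ touches $N(\theta):=N(e_\theta)$ from below, then $\psi''+\psi\leq1/(NH^2)$ at the point of contact. Thus $N$ minus a second primitive of $1/(NH^2)-N$ is concave. In other words, $N''+N$ is a signed measure and
$$N''+N\leq\frac1{NH^2}.$$
We use Minkowski's first inequality, the bound $h_{B^\circ}\leq N$ and the Cauchy-Schwarz inequality, integrating over the whole circle:
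\begin{align*}
2\sqrt{|B^\circ||B|}\leq2\sqrt{|B^\circ||B'|}&\leq\int h_{B^\circ}\,d(H''+H)\leq\int N\,d(H''+H)=\int H\,d(N''+N)\\
&\leq\int\frac{d\theta}{NH}\leq\Big(\int N^{-2}\int H^{-2}\Big)^{\frac12}=2\sqrt{|B||B^\circ|}.
\end{align*}
So equality holds throughout. Hence $H$ is proportional to $N$, and $N''+N$ is a constant multiple of $N^{-3}$. Then $N$ is smooth and
$$(N^2)'''+4(N^2)'=2N^{-2}\big(N^3(N''+N)\big)'=0.$$
So $N^2$ is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{space}.}
\begin{proof}
By Proposition \ref{equiv} and Lemma \ref{known}, it remains to show that a density with (\ref{BM}) satisfies (\ref{C}) or is a quadratic form. It satisfies (\ref{P}) by Lemma \ref{polygons}. Proposition \ref{concave} covers case (c) and the case $r>2$. So let $1<r\leq2$.

Suppose that $Z$ has an interior point $c$. We claim that $g$ vanishes on a hyperplane, which gives (\ref{C}) by Proposition \ref{concave}. This is clear if $n=2$. If $n\geq3$, the density $\bar g$ of Lemma \ref{down} satisfies (\ref{BM}) and has degree $r+1>2$. So it satisfies (\ref{C}), and vanishes on a hyperplane $H$ of $c^\perp$. Then $g$ vanishes on $H+\R c$.

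Suppose now that $Z$ has no interior point, and let $c\in Z\setminus\{0\}$. By Baire's theorem, the complement of $\bigcup_{k\in\mathbb Z}(Z-kc)$ is dense. For $x$ in this complement, $t\mapsto N(x+tc)$ is positive on $\R$ by Lemma \ref{segments} and concave by Lemma \ref{thin}, hence constant. By continuity $g(x+tc)=g(x)$ for all $x$ and $t$. So $Z$ is a linear subspace, and $g$ is invariant under translations by $Z$. This excludes (b), and so $r=2$. By Proposition \ref{ellipse}, $g$ satisfies the parallelogram law on $Z^\perp$. Hence it is a quadratic form.
\end{proof}

\section{The second variation and densities of degree less than one}

\subsection{A quadratic form.}
Let $n=2$, and recall the notation of Subsection \ref{planar}. For a Lipschitz function $f$ on $\T$ with support in $\{\theta:e_\theta\in\Omega\}$, put
$$Q_K(f)=\int\Big(\frac{df}{d\tau}\Big)^2d\tau-(r+1)\int\frac{f^2}{g(x(\theta))}\,d\kappa.$$
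We write $Q_K(f,\omega)$ for the associated bilinear form; it makes sense as soon as one of the two functions has such a support. The form is dual to (\ref{poincare}), with $f$ playing the role of a primitive of $z$. The passage to a primitive and to its nodal arcs appears for $|x|^r$ in \cite{Tao}.

We say that $f$ is \emph{stationary} on an open arc if $Q_K(f,\omega)=0$ for all $\omega$ supported in it. A non-negative stationary function is concave in the variable $\tau$. Hence:
\begin{equation}\label{smp}
\text{if $f\geq0$ is stationary on an open arc, then $f>0$ or $f\equiv0$ on it.}
\end{equation}

\begin{lemma}\label{linear}
Let $u=F^{-r}$, $\chi=F^{r+1}f$ and $\beta=\frac{r+1}r$. Then $Q_K(f)=\mathcal Q_u(\chi)$, where
\begin{equation}\label{lin}
\mathcal Q_u(\chi)=\int\frac{u\chi'^2-(r+1)u\chi^2}{g(e_\theta)}\,d\theta+\beta\int\frac{d(u'\chi^2)}{g(e_\theta)}.
\end{equation}
In particular, for fixed $\chi$ this quantity is linear in $u$.
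\end{lemma}
\begin{proof}
By definition, $Q_K(f)$ is the integral of $1/g(e_\theta)$ against the measure
$$u\Big(\chi'-(r+1)\frac{F'}F\chi\Big)^2-(r+1)u\chi^2\,\frac{F''+F}F.$$
It remains to note that $\beta u'=-(r+1)uF'/F$ and $\beta u''=(r+1)^2u(F'/F)^2-(r+1)uF''/F$.
\end{proof}

\begin{lemma}\label{jacobi}
Assume (\ref{BM}), let $K_0,K_1$ be a non-trivial flat pair, and let $K=K_{1/2}$. Then $z=(h_{K_1}-h_{K_0})/h_K$ is not constant, and there is a non-constant Lipschitz function $f$ on $\T$ such that
\begin{equation}\label{flux}
(r+1)f(\theta(\nu))=-g\big(x(\theta(\nu))\big)\,h_K(\nu)^2z'(\nu)\quad\text{for almost all }\nu.
\end{equation}
Moreover, $Q_K(f,\omega)=0$ for all Lipschitz $\omega$ supported in $\{\theta:e_\theta\in\Omega\}$.
\end{lemma}
\begin{proof}
By Proposition \ref{equiv}, $\sigma=\sigma_{\mu,K_t}$ does not depend on $t$. Let $\nu_0<\nu_1$ be angles at which $h_{K_0}$ and $h_{K_1}$ are differentiable. Let $y_i(t)$ be the point of $\partial K_t$ with normal angle $\nu_i$, and let $\theta_i(t)$ be its polar angle. Let $\rho_t$ be the radial function of $K_t$. Computing the measure of the sector of $K_t$ between these points in two ways, we get
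$$\int_{\theta_0(t)}^{\theta_1(t)}g(e_\theta)\rho_t^q\,d\theta=\int_{\nu_0}^{\nu_1}h_{K_t}\,d\sigma.$$
Differentiate at $t=\frac12$. There $\partial_t\log\rho_t=z(\nu(\theta))$ almost everywhere, and $|y_i|^2\theta_i'=y_i\wedge y_i'=(h_K^2z')(\nu_i)$. Since $q-1=r+1$, we obtain
$$(r+1)\int_{\theta_0}^{\theta_1}z(\nu(\theta))\,d\tau=g(y_0)(h_K^2z')(\nu_0)-g(y_1)(h_K^2z')(\nu_1).$$
Taking $\nu_1=\nu_0+\pi$ shows that $z(\nu(\theta))$ has $\tau$-mean zero. So a suitable primitive $f$ of $z(\nu(\theta))\,d\tau$ is periodic and satisfies (\ref{flux}). Integration by parts gives
$$\int\frac{df}{d\tau}\frac{d\omega}{d\tau}\,d\tau=\int z(\nu(\theta))\,\omega'(\theta)\,d\theta=-\int\omega(\theta(\nu))\,z'(\nu)\,d\nu=(r+1)\int\frac{f\omega}{g(x(\theta))}\,d\kappa.$$

If $z$ or $f$ were constant, then $h_{K_0}=h_{K_1}$ would hold $\sigma$-almost everywhere. Almost no point of $\partial K_0\cap\Omega$ would then be interior to $K_1$, and vice versa. So the pair would be trivial.
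\end{proof}

\subsection{Proof of Theorem \ref{frac}.}
\begin{proof}
The conditions are necessary by Proposition \ref{equiv} and Lemmas \ref{polygons}, \ref{segments} and \ref{thin}. For the sufficiency we may take $n=2$, by Lemma \ref{up}. Let $J=\{\gamma>0\}$.

We parametrize directions by the points $(\xi,1)$, and now write $F(\xi)=\|(\xi,1)\|_K$, $u=F^{-r}$, $\chi=F^{r+1}f$. Then $d\tau=\gamma F^{-r-2}d\xi$ and $\kappa=FF''$. The computation of Lemma \ref{linear} gives, for Lipschitz $f$ with compact support in $J$,
\begin{equation}\label{affine}
Q_K(f)=\int\frac{F^{r+2}f'^2}\gamma\,d\xi-(r+1)\int\frac{F^{r+1}f^2}\gamma\,dF'=\int\frac{u\chi'^2}\gamma\,d\xi+\beta\int\frac{d(u'\chi^2)}\gamma.
\end{equation}

\emph{Step 1: there is $c_0>0$, independent of $f$, such that}
\begin{equation}\label{lower}
Q_K(f)\geq-c_0\int\gamma\,D\zeta\,d\xi\geq0\quad\text{for all smooth $\zeta$ with }0\leq\zeta\leq\chi^2.
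\end{equation}
By Lemma \ref{smooth} of the Appendix we may assume that $\gamma$ is smooth, and that $\gamma>0$, $D\gamma\leq0$ on the support of $f$; the constant below depends only on $K$, $r$, $J$ and an upper bound for $\gamma$. Integrating by parts, the right side of (\ref{affine}) equals $\int u\rho\,d\xi$, where
$$\rho=\chi'^2/\gamma+\beta\big(\chi^2(1/\gamma)'\big)'$$
is bounded, compactly supported, and depends only on $\chi$ and $\gamma$.

Keep $\chi$ fixed and take $F=|\xi-s|+a$, $a>0$, in (\ref{affine}). If $\chi(s)=0$, the result is non-negative. Otherwise put
$$m_\pm=\int_0^\infty\frac{\gamma(s\pm t)}{(t+a)^{r+2}}\,dt,\qquad m_0=\frac{\gamma(s)}{(r+1)a^{r+1}}.$$
The Cauchy-Schwarz inequality on each side of $s$, and the convexity of $1/m$, give
$$\int\frac{\rho\,d\xi}{(|\xi-s|+a)^r}\geq\frac{\chi(s)^2}{a^{2r+2}}\Big(\frac1{m_+}+\frac1{m_-}-\frac2{m_0}\Big)\geq-(r+1)^2\frac{\chi(s)^2}{\gamma(s)^2}(m_++m_--2m_0).$$
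Letting $a\to0$, we get
\begin{equation}\label{needle}
\int|\xi-s|^{-r}\rho\,d\xi\geq-(r+1)^2\frac{\chi(s)^2}{\gamma(s)^2}D\gamma(s)\geq0,
\end{equation}
where the middle term is read as zero if $\chi(s)=0$.

Now return to the body $K$. We use the classical embedding of planar norms in $L_{-r}$ by stable vectors (see \cite{Kol}). By (\ref{zonoid}), $e^{-\|y\|_K}$ is the characteristic function of a random vector $X$, and $\langle X,y\rangle$ is $\|y\|_K$ times a standard Cauchy variable. As $r<1$, the function $\|y\|_K^{-r}$ is a constant multiple of $\mathbb E|\langle X,y\rangle|^{-r}$. The vector $X$ has a continuous density $p$ with $p(0)>0$. Therefore
$$u(\xi)=\int_\R|\xi-s|^{-r}k(s)\,ds,\qquad k(s)=\mathrm{const}\cdot\int_\R|t|^{1-r}p(t,-st)\,dt,$$
and $k$ is bounded below by a positive constant on $J$. Integrating (\ref{needle}) against $k$ gives
$$Q_K(f)\geq-c_0\int\chi^2D\gamma\geq-c_0\int\zeta D\gamma\geq0.$$
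This is (\ref{lower}), since $D$ is symmetric.

\emph{Step 2: the inequality.} Consider a polygon and numbers $z_j$ with $\sum\tau_jz_j=0$. Let $f$ vanish outside $J$ and satisfy $df/d\tau=z_j$ on the $j$-th edge, and let $f_j$ be its value at $v_j$. Apply Step 1 to $(|f|-\delta)_+$ and let $\delta\to0$:
$$(r+1)\sum_{g(v_j)>0}\frac{\kappa_jf_j^2}{g(v_j)}\leq\sum\tau_jz_j^2.$$
Also $\sum\tau_jz_j^2=-\sum f_j(z_{j+1}-z_j)$, and $f_j=0$ when $g(v_j)=0$. The Cauchy-Schwarz inequality now gives (\ref{poincare}), and hence (\ref{BM}).

\emph{Step 3: flat pairs.} Suppose that there is a non-trivial flat pair, and take $K$, $z$, $f$ from Lemma \ref{jacobi}. On the arc complementary to $J$, the function $f$ is a constant $b$. Interchanging the two bodies changes the sign of $f$, and we can arrange that $b\leq0$ and $f_+\not\equiv0$. This is clear if $b=0$. If $b<0$, choose $\nu$ as in (\ref{flux}) with $z'(\nu)<0$. There $f\geq0$, so the corresponding point lies in $\Omega$, and so $f>0$.

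The function $f_\delta=(f-\delta)_+$ has compact support in $J$. Since $Q_K(f,f_\delta)=0$,
$$Q_K(f_\delta)=(r+1)\delta\int\frac{f_\delta}{g(x(\theta))}\,d\kappa\leq\delta\int|z'|\,d\nu\longrightarrow0\quad(\delta\to0).$$
The form is non-negative, so $Q_K(f_\delta,\omega)\to0$ for every $\omega$ supported in $J$. Thus $f_+$ is stationary on $J$, and $f>0$ on $J$ by (\ref{smp}). Hence for each non-negative $\zeta\in C_c^\infty(J)$, a fixed positive multiple of $\zeta$ is allowed in (\ref{lower}) for all $f_\delta$ with small $\delta$. This gives $\int\gamma D\zeta=0$. It follows that $D$ of a fine mollification of $\gamma$ vanishes at a maximum point of that mollification. This is impossible for a non-zero function with compact support. Proposition \ref{equiv} completes the proof.
\end{proof}

\section{Reduction to parallelograms}

In the first two subsections $n=2$, $Z=\{0\}$, and $g$ satisfies (\ref{P}).

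\subsection{The inequality.}

\begin{lemma}\label{perturb}
Let $F$ be a norm, and let $F\pm G$ be seminorms. Then for small $|\epsilon|$ the function $F^{-r}+\epsilon F^{-r-1}G$ is the $(-r)$-th power of a norm.
\end{lemma}
\begin{proof}
Its power $-\frac1r$ equals $\Phi(\frac{F+G}2,\frac{F-G}2)$, where
$$\Phi(a,b)=(a+b)\Big(1+\epsilon\frac{a-b}{a+b}\Big)^{-1/r},\qquad a,b\geq0.$$
The function $\Phi$ is $1$-homogeneous. It is convex, because $(1+\epsilon t)^{-1/r}$ is convex in $t$. For small $|\epsilon|$ it increases in both variables.
\end{proof}

The next proof uses extreme points in the manner of the localization theorem of Fradelizi and Gu\'edon \cite{FG}.

\begin{proposition}\label{two}
There is no body $K$ with Lipschitz functions $f_1,f_2$ on $\T$ such that $f_1f_2=0$, $Q_K(f_1)<0$ and $Q_K(f_2)<0$.
\end{proposition}
\begin{proof}
Suppose that there is. Replacing $f_i$ by $(|f_i|-\delta)_+$, we make the supports disjoint. Dilate $K$ so that $\int_\T F^{-r}=1$, and fix the functions $\chi_i=F^{r+1}f_i$. The functionals $\ell_i(u)=\mathcal Q_u(\chi_i)$ are linear. After rescaling $\chi_i$, both equal $-1$ at $u=F^{-r}$. Now let the norm vary, and let $\mathcal N$ be the set of all norms $F$ for which $u=F^{-r}$ satisfies
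$$\int_\T u=1,\qquad\ell_1(u)=\ell_2(u)\leq-1.$$

We claim that $\mathcal N$ is compact. When seminorms converge uniformly on the circle, their derivatives converge boundedly almost everywhere, and the measures $F''+F$ converge weakly. So $\ell_i(F^{-r})$ is continuous among seminorms which are positive on the support of $\chi_i$. Given a sequence $F_k\in\mathcal N$, pass to a subsequence such that $F_k/\max F_k$ converges to a seminorm $\bar F$. If $\bar F$ is not a norm, then $\bar F=|\sin(\theta-\theta_0)|$, and $\theta_0$ lies outside the support of some $\chi_i$. On that support $\bar F''+\bar F=0$, so $\ell_i(\bar F^{-r})>0$ by the definition of $Q_K$. This contradicts $\ell_i(F_k^{-r})<0$. Hence $\bar F$ is a norm, and the claim follows.

Among the minimizers of $\ell_1$ on $\mathcal N$, choose $F$ with the largest $\int u^2$. Suppose that its unit ball is not a parallelogram. Splitting $S$ in (\ref{zonoid}) into three mutually singular non-zero parts, we write $F$ as a sum of three linearly independent seminorms. Their span contains $G\neq0$, with coefficients in $[-1,1]$, such that $w=F^{-r-1}G$ satisfies $\int w=0$ and $\ell_1(w)=\ell_2(w)$. By Lemma \ref{perturb}, $u\pm\epsilon w$ come from norms. Minimality gives $\ell_1(w)=0$. Then both are minimizers, and one of them has a larger $L^2$ norm than $u$, a contradiction.

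So there is a parallelogram, with vertices $\pm c,\pm d$, whose form $Q$ is negative definite on a two-dimensional space. This space contains $f\neq0$ whose values at the vertices are $\lambda g(c)$ and $-\lambda g(d)$ for some $\lambda\in\R$. With $A=g(c)+g(d)$, the Cauchy-Schwarz inequality on the two edges and (\ref{P2}) give
$$Q(f)\geq\lambda^2A^2\Big(\frac1{\tau_1}+\frac1{\tau_2}\Big)-(r+1)\kappa_1\lambda^2A\geq0.$$
This is a contradiction.
\end{proof}

\begin{corollary}\label{ineq}
The inequality (\ref{BM}) holds.
\end{corollary}
\begin{proof}
Suppose that (\ref{poincare}) fails for a polygon $K$. Minimizing the Rayleigh quotient gives a non-constant $z$ and $0<\lambda<r+1$ such that
$$f_j-f_{j-1}=-\lambda\tau_jz_j,\qquad\text{where }f_j=g(v_j)(z_{j+1}-z_j)/\kappa_j.$$
Let $f$ take the value $f_j$ at $v_j$ and be affine in $\tau$ on the edges. Summation by parts gives
$$\int\frac{df}{d\tau}\frac{d\omega}{d\tau}\,d\tau=\lambda\int\frac{f\omega}{g(x(\theta))}\,d\kappa$$
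for every Lipschitz $\omega$. The numbers $f_j$ take both signs. Choosing for $\omega$ the positive and the negative part of $f$, we get $Q_K(f_+)<0$ and $Q_K(f_-)<0$. This contradicts Proposition \ref{two}.
\end{proof}

\subsection{The equality cases.}

\begin{lemma}\label{kernel}
If a Lipschitz function $f\not\equiv0$ satisfies $Q_K(f,\omega)=0$ for all Lipschitz $\omega$, then $K$ is a parallelogram.
\end{lemma}
\begin{proof}
The function $f$ takes both signs. Otherwise $\omega=1$ would give $f=0$ $\kappa$-almost everywhere, and then $\omega=f$ would give $f\equiv0$. Also $Q_K(f_\pm)=0$. Put $\chi=F^{r+1}f$, and let $(a,b)$ be a component of $\{f>0\}$. For a bounded Borel function $k$ on $\T$ let
$$G(\theta)=\frac12\int|e_\theta\wedge e_s|\,k(s)\,dS(s),\qquad\eta=G/F,\qquad w=u\eta.$$
We shall show that
\begin{equation}\label{implication}
\mathcal Q_w(\chi_+)=\mathcal Q_w(\chi_-)\quad\Longrightarrow\quad\eta'(a+)=\eta'(b-)=0.
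\end{equation}

Assume the left side. By Lemma \ref{perturb}, $u\pm\epsilon w$ come from norms for small $\epsilon>0$. By Proposition \ref{two}, the common value $\mathcal Q_w(\chi_\pm)$ is then zero. So $\mathcal Q_{\tilde u}(\chi_\pm)=0$ for $\tilde u=u+\epsilon w$.

We claim that $\chi_+$ is stationary for $\mathcal Q_{\tilde u}$ on $(a,b)$. If not, a small perturbation and a truncation produce a function with negative $\mathcal Q_{\tilde u}$ and with compact support in $\{f>0\}$. Take a boundary point of $\{f<0\}$, and an arc around it which misses that support. By (\ref{smp}), $\chi_-$ is not stationary on this arc, so a perturbation there makes its form negative as well. This contradicts Proposition \ref{two}.

Therefore $\mathcal Q_w(\chi,\omega)=0$ for Lipschitz $\omega$ supported in $(a,b)$. Subtracting $\mathcal Q_u(\chi,\eta\omega)=0$ and using (\ref{lin}), we get
\begin{equation}\label{ode}
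\beta\int\frac{d\zeta}{g(e_\theta)}=\int\frac{\chi'}\chi\,\frac\zeta{g(e_\theta)}\,d\theta\qquad\text{for }\zeta=u\eta'\chi\omega.
\end{equation}
Suppose that $\eta'(a+)\neq0$. On some interval $(a,a+\delta)$ the function $u\eta'\chi$ has bounded variation and is locally bounded away from zero. Given $\zeta\in C_c^\infty(a,a+\delta)$, take for $\omega$ the mollifications of $\zeta/(u\eta'\chi)$. The products $u\eta'\chi\omega$ converge to $\zeta$ in $L^1$ with uniformly bounded variation. As $1/g$ is continuous, (\ref{ode}) holds for this $\zeta$. Hence $\chi^{1/\beta}/g(e_\theta)$ is constant on $(a,a+\delta)$. This is impossible, since $\chi>0$ there and $\chi(a)=0$. The point $b$ is treated in the same way, and (\ref{implication}) is proved.

By (\ref{implication}), $\eta'(a+)$ and $\eta'(b-)$ are linearly dependent functionals of $k$. Let $t_a=x'(a+)$ and $t_b=x'(b-)$. Since $2\eta=\int|x(\theta)\wedge e_s|k\,dS$, we have
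\begin{align*}
2\eta'(a+)&=\int_{(a,b)}(t_a\wedge e_s)k\,dS+\int_{[b,a+\pi]}(t_a\wedge e_s)k\,dS,\\
2\eta'(b-)&=-\int_{(a,b)}(t_b\wedge e_s)k\,dS+\int_{[b,a+\pi]}(t_b\wedge e_s)k\,dS.
\end{align*}
Each component of $\{f\neq0\}$ has positive $S$-measure, since otherwise $f$ would be affine in $\tau$ on it. So both arcs above have positive measure. Thus the tangent turns from $t_a$ to $t_b$ by an angle in $(0,\pi)$, and $t_a,t_b$ are linearly independent. The dependence of the functionals gives $(\lambda_1,\lambda_2)\neq0$ such that, for $S$-almost all $s$, the vector $e_s$ is parallel to $\lambda_1t_a-\lambda_2t_b\neq0$ on the first arc, and to $\lambda_1t_a+\lambda_2t_b\neq0$ on the second. So $S$ is supported on two points.
\end{proof}

\begin{proposition}\label{strict}
Every flat pair is trivial.
\end{proposition}
\begin{proof}
By Corollary \ref{ineq} and Lemmas \ref{jacobi} and \ref{kernel}, the midpoint of a non-trivial flat pair is a parallelogram. Such a pair therefore consists of parallelograms with parallel sides. We shall construct from it a non-trivial flat pair of hexagons, which is a contradiction.

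After a linear map, the bodies $K_t$ are rectangles $R(a,b)=[-a,a]\times[-b,b]$. Their measure is constant, and $\mu(R(a,b))$ is strictly increasing in $a$ and in $b$. So we can rescale the axes to have $a+b=1$ along the segment. After multiplying $g$ by a constant, $\mu(R(a,b))=(a+b)^q$ for $a/b$ in an open interval. The mixed derivative of the left side is $2g(a,b)+2g(a,-b)$. So the functions $p_\pm(a)=g(a,\pm(1-a))$ have constant sum on an open interval. Consider the hexagons
$$H_\pm(a,\epsilon)=R(a,1-a)\cap\{|x_1\pm x_2|\leq1-\epsilon\},\qquad\mu(H_\pm(a,\epsilon))=1-\epsilon^2p_\pm(a)+o(\epsilon^2).$$
By (\ref{BM}), $\mu(H_\pm)^{1/q}$ is concave in $(a,\epsilon)$. Hence
$$\epsilon^2p_\pm(a)=\lim_{\delta\to0}q\delta^{-2}\big(1-\mu(H_\pm(a,\delta\epsilon))^{1/q}\big)$$
is convex in $(a,\epsilon)$ for $\epsilon>0$. The functions $p_\pm$ are thus convex with constant sum, so they are affine. The Hessian determinant of $\epsilon^2p_+(a)$ is then $-4\epsilon^2p_+'^2$, so $p_+$ is constant.

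It follows that $g$ is a constant multiple of $(x_1+x_2)^r$ near the corners $(a,1-a)$. For small fixed $\epsilon$, the measure of $H_+(a,\epsilon)$ is therefore independent of $a$ in some interval. Two of these hexagons form a non-trivial flat pair.
\end{proof}

\subsection{Proof of Theorem \ref{plane}.}
\begin{proof}
Proposition \ref{equiv} and Lemma \ref{polygons} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). If $Z=\{0\}$, then (1) follows from Corollary \ref{ineq} and Propositions \ref{strict} and \ref{equiv}. If $Z\neq\{0\}$ and $r\geq1$, it follows from Proposition \ref{concave} and Lemma \ref{known}.

Let $Z\neq\{0\}$ and $r<1$. By Lemma \ref{segments}, the zeros of $g$ in $\T$ form a closed arc or a point. Choose the $x_1$-axis through the midpoint of this set, and put $\gamma(\xi)=g(\xi,1)$. By Lemma \ref{thin}, $D\gamma\leq0$ on the interval $\{\gamma>0\}$. In the case of an arc, $\gamma$ has compact support and Theorem \ref{frac} applies.

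In the case of a point, $\gamma>0$ on $\R$. We show that $\gamma$ is constant, so that (\ref{C}) holds. The function $|\xi|^r$ satisfies $D=0$ away from the origin: the substitution $t\mapsto1/t$ turns the value at $1$ into
$$\int_0^\infty\big((t+1)^r+|t-1|^r-2t^r\big)dt=\lim_{T\to\infty}\frac{(T+1)^{r+1}+(T-1)^{r+1}-2T^{r+1}}{r+1}=0.$$
Fix $\xi_0$ and $\epsilon>0$, and let $\gamma(\xi)+\epsilon|\xi-\xi_0|^r$ attain its minimum $M$ at $\xi_1$. The function $\zeta=M-\epsilon|\xi-\xi_0|^r$ lies below $\gamma$, strictly so for large $|\xi|$, and touches it at $\xi_1$. If $\xi_1\neq\xi_0$, this gives $D\tilde\gamma(\xi_1)>D\zeta(\xi_1)=0$, a contradiction. So $\gamma(\xi_0)\leq\gamma(\xi)+\epsilon|\xi-\xi_0|^r$ for all $\xi$, $\xi_0$ and $\epsilon$, and $\gamma$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) Take $x=sd$, $y=(1-s)c$ and integrate in $s$. This bounds the arithmetic mean of $I(\pm c,d)$, and hence their harmonic mean, by $(g(c)+g(d))/(r+1)$. So (\ref{P}) holds, and Theorem \ref{plane} and Lemma \ref{up} apply. For the example let $\alpha=\min(p,\frac p{p-1})$, with conjugate exponent $\alpha'$. Clarkson's inequalities say that the power mean of order $\alpha'$ of $\|x\pm y\|_p$ is at most $(\|x\|_p^\alpha+\|y\|_p^\alpha)^{1/\alpha}$. Both exponents may be lowered to $r$.

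(2) Let $s=\frac{1+r}2$. It is classical that $D(\xi_+^s)=0$ on $(0,\infty)$; see \cite{BV}. At each point where $\gamma>0$ there is an affine function $l$ with $\gamma\leq l_+^s$ on $\R$ and with equality at that point. So $D\gamma\leq0$ there, and Theorem \ref{frac} applies.
\end{proof}

\section{Applications to questions about projections}

For an admissible density, the $\mu$-projection function introduced in \cite{Liv} equals
$$P_{\mu,K}(\theta)=\frac n{2q}\int_{\sfe}|\langle\theta,v\rangle|\,d\sigma_{\mu,K}(v),\qquad\theta\in\sfe.$$
The cosine transform is injective on even measures. So $P_{\mu,K}$ determines every body $K$ up to $\mu$-measure zero exactly when Minkowski's theorem holds for $\mu$. Theorems \ref{plane}, \ref{space} and \ref{frac} therefore also describe, in their respective ranges, all measures for which the extension of Aleksandrov's projection theorem in \cite{Liv} is valid. In the plane the same condition decides the Shephard problem.

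\begin{corollary}
Let $g$ be an admissible density on $\R^2$. The inequality $P_{\mu,K}\leq P_{\mu,L}$ implies $\mu(K)\leq\mu(L)$ for all bodies $K,L$ if and only if (\ref{P}) holds for all linearly independent $c,d$.
\end{corollary}
\begin{proof}
If the implication holds, then $\sigma_{\mu,K}$ determines $\mu(K)$. So (\ref{P}) follows from Proposition \ref{equiv}(1) and Lemma \ref{polygons}. Conversely, (\ref{P}) gives (\ref{first}), and we argue as in \cite{Liv}. The function $h_L$ has the form (\ref{zonoid}), so
$$q\mu(K)^{1-\frac1q}\mu(L)^{\frac1q}\leq\int h_L\,d\sigma_{\mu,K}\leq\int h_L\,d\sigma_{\mu,L}=q\mu(L).\qedhere$$
\end{proof}

\begin{remark}\label{open}
For $n\geq3$, condition (\ref{P}) is necessary but not sufficient. Indeed, every restriction of $(x_1^2+x_2^2-x_3^2)_+$ to a plane is a quadratic form or satisfies (\ref{C}), while Minkowski's theorem fails for this density by Theorem \ref{space}. For $n\geq3$ and $r<2$ we have no classification beyond cases (b), (c) of that theorem and densities of two variables. In particular, we do not know whether (\ref{BM}) holds whenever $g$ is a norm. For $g=\|\cdot\|_K$, its infinitesimal form at $K$ is the local logarithmic Brunn-Minkowski inequality; see \cite{BLYZ} for the conjecture and \cite{OAI} for a recently announced proof.
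\end{remark}

\appendix
\section{Two technical lemmas}

\begin{proof}[Proof of Lemma \ref{up}]
We use the standard proof of the Borell-Brascamp-Lieb inequality by level sets. Let $k=n-m$, and let $\mu_0$ have density $g_0$. For a body $K\subset\R^n$ let $K^x\subset\R^k$ be its fibre over $x\in\R^m$. The function $|K^x|^{1/k}$ is even and concave on the projection of $K$. So $K(s)=\{x:|K^x|^{1/k}\geq s\}$ is a body for $0<s<|K^0|^{1/k}$. On this interval $\mu_0(K(s))$ is continuous, because its power $\frac1{m+r}$ is concave. Moreover,
$$\mu(K)=\int_0^\infty ks^{k-1}\mu_0(K(s))\,ds.$$

Let $\mu(K_0)=\mu(K_1)=1$. For $0<y<1$ define $s_i(y)$ by $\int_0^{s_i}ks^{k-1}\mu_0(K_i(s))\,ds=y$, and put $s_t=(1-t)s_0+ts_1$. The Brunn-Minkowski inequality in $\R^k$ gives $K_t(s_t)\supset(1-t)K_0(s_0)+tK_1(s_1)$. Hence
$$\mu(K_t)\geq\int_0^1ks_t^{k-1}\,\mu_0\big((1-t)K_0(s_0)+tK_1(s_1)\big)\,s_t'\,dy\geq1.$$
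Indeed, each factor is at least the weighted geometric mean of its values at $t=0$ and $t=1$, where the integrand equals $1$. This proves (\ref{BM}).

For a flat pair, equality forces $s_0'=s_1'$, so $s_0=s_1$. It also forces $K_0(s),K_1(s)$ to be a flat pair for $\mu_0$, for almost every $s$. These pairs are trivial, so $|K_0^x|=|K_1^x|$ for $\mu_0$-almost every $x$. Hence the interiors of the projections of $K_0$ and $K_1$ meet $\{g_0>0\}$ in the same open set $U$. On $U$ we have $|K_0^x|=|K_1^x|\leq|K_{1/2}^x|$, and flatness turns the inequality into an equality.

Let $V\subset U$ be a closed ball. The parts of $K_0$ and $K_1$ lying over $V$ give equality in the classical Brunn-Minkowski inequality, and have equal volumes. So they differ by a translation along $\R^k$. Thus $K_1^x=K_0^x+b(x)$, with $b$ locally constant on $U$. If $x\in U$, then $\lambda x\in U$ for $0<\lambda\leq1$. Letting $\lambda\to0$ we get $K_1^0=K_0^0+b(x)$. Both fibres are symmetric, so $b(x)=0$. Hence the pair is trivial, and Proposition \ref{equiv} applies.
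\end{proof}

The next regularization is standard for viscosity solutions; compare \cite{CS}.

\begin{lemma}\label{smooth}
Let $0<r<1$, and let $\gamma\geq0$ be continuous and compactly supported, with $D\gamma\leq0$ on an open interval $J$ in the viscosity sense. For each compact $J'\subset J$, the function $\gamma$ is a uniform limit of smooth, non-negative, compactly supported functions $\gamma_j$ with $D\gamma_j\leq0$ on $J'$.
\end{lemma}
\begin{proof}
Let $\gamma^\epsilon(\xi)=\min_y\{\gamma(\xi+y)+y^2/\epsilon\}$. Then $0\leq\gamma^\epsilon\leq\gamma$, and $\gamma^\epsilon\to\gamma$ uniformly. The function $\gamma^\epsilon-\xi^2/\epsilon$ is concave. So $\gamma^\epsilon$ has a second order expansion at almost every point, and its second differences with step $t$ are at most $2\min\{t^2/\epsilon,\max\gamma\}$.

Take such a point $\xi$ near $J'$, and a minimizing $y$. For small $\epsilon$ we have $\xi+y\in J$. The function $\gamma^\epsilon(\cdot-y)-y^2/\epsilon$ lies below $\gamma$ and touches it at $\xi+y$, where it is itself touched from below by a parabola. Apply the definition to this parabola and let $\delta\to0$. This gives $D\gamma^\epsilon(\xi)\leq0$. The upper bound on the second differences allows us to interchange $D$ with convolution against a non-negative mollifier. So fine mollifications of $\gamma^\epsilon$ have the required properties.
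\end{proof}

\end{document}
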